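\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newcommand\CC{\mathbb{C}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\fg{\mathfrak{g}}
\newcommand\fb{\mathfrak{b}}
\newcommand\fh{\mathfrak{h}}
\newcommand\fn{\mathfrak{n}}
\newcommand\fu{\mathfrak{u}}
\newcommand\Ib{I\fb}
\newcommand\oIb{\overline{I\fb}}
\newcommand\Dt{\tilde{\mathcal D}}
\newcommand\Mc{\mathcal{M}}
\newcommand\Id{\mathrm{Id}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\gr}{gr}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newenvironment{remark}{\par\medskip\noindent{\bf Remark.}}{\par\medskip}

\begin{document}
\title{\bf On the Coxeter grading and the automorphisms of the double of a Borel subalgebra}
\author{Claude}
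\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\fb$ be a Borel subalgebra of a complex simple Lie algebra $\fg$. Bulois and Ressayre determined the automorphism groups of $\Ib=\fb\ltimes\fb^*$ and of its quotient by the center, using the affine Kac-Moody algebra of $\fg$. We give a short finite-dimensional proof of their theorem. The height of roots, taken modulo the Coxeter number, defines a grading of $\Ib$. The graded automorphisms are monomial matrices in degree one, and the symmetries of the extended Dynkin diagram come from automorphisms of $\fg$ itself. The remaining automorphisms are found by taking a logarithm.
\end{abstract}

\section{Introduction}

Let $\fg$ be a complex simple Lie algebra and $\fb$ a Borel subalgebra with nilradical $\fn$. The {\it double} of $\fb$ is the semidirect product $\Ib=\fb\ltimes\fb^*$ defined by the coadjoint action, the ideal $\fb^*$ being abelian. It occurs in the study of knot invariants \cite{BNV}. Its quotient $\oIb=\fb\ltimes\fn^*$ is the contraction of $\fg$ behind Feigin's degenerate flag varieties \cite{Fe}. Bar-Natan and van der Veen \cite{BNV} found a cyclic symmetry of $\Ib$ in type $A$, and Bulois and Ressayre \cite{BR} then computed $\Aut(\Ib)$ and $\Aut(\oIb)$ in all types. This note gives a simpler proof of their result.

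Write $r$ for the rank of $\fg$, $\Dt$ for its extended Dynkin diagram, $G$ for its adjoint group and $B\subset G$ for the Borel subgroup corresponding to $\fb$. The vector spaces $\fg/\fb$ and $\Mc_r(\CC)$ (square matrices of size $r$) are regarded as additive groups.

\begin{theo}[Bulois--Ressayre]\label{th:intro}
There is an isomorphism of algebraic groups
$$
\Aut(\Ib)\cong\Aut(\Dt)\ltimes\Big(\CC^*\ltimes\big((B\ltimes\fg/\fb)\times\Mc_r(\CC)\big)\Big),
$$
under which the group in the outer parentheses is the neutral component. The same holds for $\oIb$, without the factor $\Mc_r(\CC)$.
\end{theo}

Section~\ref{sec:grading} introduces the grading on which the proof rests. The factors are constructed in Section~\ref{sec:subgroups} and assembled in Section~\ref{sec:aut}.

The extended diagram appears for the following reason. The simple roots and the lowest root are exactly the roots of height $1$ modulo the Coxeter number. An automorphism of $\fg$ permuting them therefore preserves all heights modulo this number. By Lemma~\ref{lem:bracket}, this is enough for it to act on $\Ib$.

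\bigskip
{\bf Link with earlier works.}
The proof in \cite{BR} realizes $\Ib$ as a subquotient of an affine Kac-Moody algebra; a similar realization in type $A$ is in \cite{KZ}. It lifts the diagram symmetries to the loop algebra, and shows that the lifts descend to $\Ib$ because they commute with the loop variable up to sign. For the converse, it recovers the affine Cartan matrix from $\Ib$ by a case distinction and uses the conjugacy of Cartan subalgebras. None of these steps is needed here. Apart from elementary facts on roots and exponentials, we use only the isomorphism theorem for $\fg$. The subgroups $\Ad(IB)$, $U$, $D$ and $\Gamma$ below are those of \cite{BR}.

The grading itself is not new. On $\fg$ it goes back to Kostant \cite{Ko}. On $\Ib$ in type $A$ it is the ``length'' of \cite{BNV}, where the cyclic symmetry is checked on a table of brackets using the invariance of the length. Our lifting argument extends that idea to all types. Truncations of periodic gradings are studied in \cite{Pa,Ya}, and Panyushev and Yakimova \cite[Section~4]{PY} obtain parabolic contractions, such as $\oIb$, in this way. Lemma~\ref{lem:bracket} can also be viewed as the realization of $\Ib$ in \cite{BR}, rewritten in the principal grading. Finally, Lemma~\ref{lem:K} uses a classical weight argument for derivations; compare the description of the derivations of Borel subalgebras in \cite[Theorem~5.1]{MZ}.

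\section{The graded Lie algebras $\Ib$ and $\oIb$}\label{sec:grading}

\subsection{Definition of the grading}

Choose a Cartan subalgebra $\fh\subset\fb$. Let $\Phi$ be the root system, $\Delta$ the set of simple roots, $\alpha_0$ the lowest root, and $\tilde\Delta=\Delta\cup\{\alpha_0\}$. The group $\Aut(\Dt)$ consists of the permutations of $\tilde\Delta$ that preserve the Cartan integers $\langle\alpha,\beta^\vee\rangle$. Using the Killing form, we write
$$
\Ib=\fb\ltimes\fg/\fn,\qquad\oIb=\fb\ltimes\fg/\fb .
$$

Let $\hgt$ be the height function on the root lattice and $m=1-\hgt(\alpha_0)\geq2$ the Coxeter number. For $k\in\ZZ$, let $\fg(k)$ be the sum of the weight spaces of $\fg$ of height $k$, and let $\fg[k]$ be the sum of the $\fg(j)$ with $j\equiv k\pmod m$. We have $\fg(0)=\fh$, and $\fg(k)=0$ for $|k|\geq m$. Hence $\fg[k]=\fg(k)\oplus\fg(k-m)$ for $0\leq k\leq m$. For these $k$, define
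$$
\iota_k:\fg[k]\longrightarrow\Ib,\qquad x+y\longmapsto(x,\,y+\fn)\qquad\big(x\in\fg(k),\ y\in\fg(k-m)\big).
$$
Since $\fb=\bigoplus_{k\geq0}\fg(k)$ and $\fg/\fn\cong\bigoplus_{k\leq0}\fg(k)$, the maps $\iota_0,\dots,\iota_m$ are injective and $\Ib$ is the direct sum of their images. Put $\iota_k=0$ for $k>m$.

\begin{lemma}\label{lem:bracket}
For $0\leq j,k\leq m$, $X\in\fg[j]$ and $X'\in\fg[k]$, we have
$$
[\iota_j(X),\iota_k(X')]=\iota_{j+k}([X,X']).
$$
\end{lemma}

\begin{proof}
Decompose $X=x+y$ and $X'=x'+y'$ as above. Then $[X,X']$ is the sum of
$$
a=[x,x'],\qquad b=[x,y']+[y,x'],\qquad c=[y,y'],
$$
of heights $j+k$, $j+k-m$ and $j+k-2m$. The left-hand side of the formula is $(a,b+\fn)$. If $j+k\leq m$, then $c=0$ and the formula holds. If $j+k>m$, then $a=0$ and $b\in\fn$, so both sides vanish.
\end{proof}

Thus $\Ib$ is graded in degrees $0,\dots,m$. Its component of degree $m$ is $\fb/\fn$, and $\oIb$ is the quotient by this component.

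\subsection{Weights and generators}

We treat the two algebras together: {\it from now on, $L$ is either $\Ib$ or $\oIb$.} Write $L_k$ for its component of degree $k$ and $L_{\geq k}=\bigoplus_{j\geq k}L_j$. Then $L_0=\fh$, while $L_m$ has dimension $r$ in the first case and is zero in the second.

By construction, the zero weight space of $\fh$ in $L$ is $L_0\oplus L_m$. The nonzero weights are the elements of $\Phi$. Their weight spaces are homogeneous lines, which we call {\it root lines}, and their sum is
$$
L'=L_1\oplus\dots\oplus L_{m-1}.
$$
The weights of $L_1$ are the elements of $\tilde\Delta$. Fix a corresponding basis $(e_\alpha)_{\alpha\in\tilde\Delta}$ of $L_1$.

\begin{lemma}\label{lem:L}
\begin{enumerate}
\item The center of $L$ is $L_m$.
\item The Lie algebra $L_{\geq1}$ is generated by $L_1$.
\item We have $[L,L]=L_{\geq1}$, and every automorphism of $L$ stabilizes each $L_{\geq k}$.
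\end{enumerate}
\end{lemma}

\begin{proof}
1) The space $L_m$ has weight zero and commutes with $L_{\geq1}$ by degree. Conversely, a central element lies in $L_0\oplus L_m$, and $L_0$ acts faithfully on $L$.

2) The $e_\alpha$ with $\alpha\in\Delta$ generate $\fn$. The simple $\fg$-module $\fg$ is generated under $\fn$ by a lowest weight vector. So $e_{\alpha_0}$ generates the $\fn$-module $\fg/\fn$ (resp.\ $\fg/\fb$).

3) The subalgebra $[L,L]$ lies in $L_{\geq1}$ and contains $[L_0,L_1]=L_1$, so it equals $L_{\geq1}$. By 2), we also have $L_{\geq k+1}=[L_{\geq1},L_{\geq k}]$ for $k\geq1$.
\end{proof}

\section{Four subgroups of $\Aut(L)$}\label{sec:subgroups}

\subsection{The inner automorphisms}

The connected group $IB=B\ltimes\fg/\fn$ has Lie algebra $\Ib$, and so it acts on $L$. Its image $\Ad(IB)$ is generated by the $\exp(\ad x)$, $x\in L$, hence is normal in $\Aut(L)$.

Write $B=T\ltimes N$ according to $\fb=\fh\oplus\fn$. Then $IB=T\ltimes V$, where $V=N\ltimes\fg/\fn$ is unipotent with Lie algebra $(\Ib)_{\geq1}$. In particular $\Ad(V)=\exp(\ad L_{\geq1})$. As $G$ is adjoint, the simple roots identify $T$ with $(\CC^*)^r$.

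\begin{lemma}\label{lem:Ad}
We have $\Ad(IB)\cong B\ltimes\fg/\fb$.
\end{lemma}

\begin{proof}
Let $t\in T$ and $x\in(\Ib)_{\geq1}$. The action of $t$ on $L$ is semisimple and that of $\exp x$ is unipotent. So $t\exp x$ acts trivially if and only if both factors do. By Lemma~\ref{lem:L}(1), this means $t=1$ and $x\in\fb/\fn$. The kernel of the action is therefore the subgroup $\fb/\fn$.
\end{proof}

\subsection{The subgroups $U$ and $D$}

Let $\fu$ be the space of endomorphisms of $L$ that vanish on $[L,L]$ and take central values. By Lemma~\ref{lem:L}, $\fu\cong\Hom(L_0,L_m)$, and
\begin{equation}\label{eq:u}
u\circ u'=u\circ\ad x=\ad x\circ u=0\qquad(u,u'\in\fu,\ x\in L).
\end{equation}
Hence $U=\Id+\fu$ is a group of automorphisms, isomorphic to $(\fu,+)$ and commuting with $\Ad(IB)$. It is normal in $\Aut(L)$, since its definition is intrinsic. It is isomorphic to $\Mc_r(\CC)$ for $L=\Ib$ and trivial for $L=\oIb$.

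For $\tau\in\CC^*$, the map $\delta_\tau:(x,y)\mapsto(x,\tau y)$ is an automorphism of the semidirect product $L$. These maps form a group $D\cong\CC^*$.

\subsection{Automorphisms preserving the grading}

Let $S$ be the group of automorphisms of $L$ that stabilize every $L_k$. It contains $D$ and $\Ad(T)$. Let $\Gamma$ be the subgroup of those elements of $S$ that permute the vectors $e_\alpha$, $\alpha\in\tilde\Delta$.

We need a classical fact on root systems, whose proof we include.

\begin{lemma}\label{lem:roots}
A permutation $\sigma$ of $\tilde\Delta$ belongs to $\Aut(\Dt)$ if and only if it extends to a linear automorphism $w$ of $\fh^*$ with $w(\Phi)=\Phi$.
\end{lemma}

\begin{proof}
A linear automorphism preserving $\Phi$ preserves root strings, hence Cartan integers.

Conversely, let $\sigma\in\Aut(\Dt)$. The matrix $(\langle\sigma\alpha,(\sigma\beta)^\vee\rangle)_{\alpha,\beta\in\Delta}$ is the Cartan matrix of $\fg$, which is invertible. So $\sigma(\Delta)$ is a basis of $\fh^*$ and its coroots form a basis of $\fh$. Let $w$ be the linear automorphism that agrees with $\sigma$ on $\Delta$. By linearity,
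$$
\langle w\lambda,(\sigma\beta)^\vee\rangle=\langle\lambda,\beta^\vee\rangle\qquad(\lambda\in\fh^*,\ \beta\in\Delta).
$$
Taking $\lambda=\alpha_0$ gives $w\alpha_0=\sigma\alpha_0$. The same identity gives $ws_\beta=s_{\sigma\beta}w$ for the simple reflections $s_\beta$, which generate the Weyl group $W$. Thus $w\Phi=wW\Delta\subset Ww\Delta\subset\Phi$, with equality since $\Phi$ is finite.
\end{proof}

Let $\theta\in S$. It stabilizes $\fh$ and sends the weight space of $\lambda$ to that of $\lambda\circ(\theta|_\fh)^{-1}$. This linear map of $\fh^*$ preserves the nonzero weights of $L$ and those of $L_1$, that is, $\Phi$ and $\tilde\Delta$. By Lemma~\ref{lem:roots}, we obtain a homomorphism
$$
p:S\longrightarrow\Aut(\Dt).
$$

\begin{prop}\label{prop:S}
The kernel of $p$ is $D\times\Ad(T)$, and $p$ maps $\Gamma$ isomorphically onto $\Aut(\Dt)$. In particular, $S=\Gamma\ltimes(D\times\Ad(T))$.
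\end{prop}

\begin{proof}
In the basis $(e_\alpha)$, an element $\theta\in S$ acts on $L_1$ by a monomial matrix with underlying permutation $p(\theta)$. This matrix determines $\theta$: on $L_{\geq1}$ by Lemma~\ref{lem:L}(2), and on $L_0$ because $\tilde\Delta$ spans $\fh^*$. The matrix of $\delta_\tau\Ad(t)$ is diagonal, with entries $\tau\alpha_0(t)$ and $\alpha(t)$, $\alpha\in\Delta$. Every invertible diagonal matrix arises in this way from exactly one pair $(\tau,t)$. So $\ker p=D\times\Ad(T)$, and each coset of $\ker p$ contains exactly one permutation matrix, that is, one element of $\Gamma$.

It remains to see that $p$ is onto. Let $\sigma\in\Aut(\Dt)$ and let $w$ be as in Lemma~\ref{lem:roots}. By the isomorphism theorem \cite[\S14.2]{Hu}, every automorphism $w$ of $\Phi$ is induced by some $\phi\in\Aut(\fg)$, in the sense that $\phi(\fh)=\fh$ and $\phi(\fg_\alpha)=\fg_{w\alpha}$ for all $\alpha\in\Phi$. All elements of $\tilde\Delta$ have height $1$ modulo $m$. Hence
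$$
\hgt(w\alpha)\equiv\hgt(\alpha)\pmod m
$$
for $\alpha\in\Delta$, and then for all roots by additivity. So $\phi$ stabilizes each $\fg[k]$. By Lemma~\ref{lem:bracket},
$$
\iota_k(X)\longmapsto\iota_k(\phi(X))\qquad(0\leq k\leq m,\ X\in\fg[k])
$$
is a graded automorphism of $\Ib$, and it induces one of $\oIb$. Its image under $p$ is $\sigma$.
\end{proof}

\begin{remark}
For $\fg=\mathfrak{sl}_n$, we have $m=n$ and the matrix unit $E_{ij}$ has height $j-i$. Shifting all indices by $1$ modulo $n$ is an automorphism $\phi$ of $\fg$ that stabilizes each $\fg[k]$. It yields the $\mathfrak{sl}_n$ version of the cyclic symmetry of \cite{BNV}.
\end{remark}

\section{Structure of $\Aut(L)$}\label{sec:aut}

The groups $\Ad(IB)$, $U$, $D$ and $\Gamma$ were identified in Section~\ref{sec:subgroups}. Theorem~\ref{th:intro} therefore follows from the next statement, which is the precise form of the result of \cite{BR}.

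\begin{theo}\label{th:aut}
For $L=\Ib$ and for $L=\oIb$,
$$
\Aut(L)=\Gamma\ltimes\Aut(L)^\circ\qquad\text{and}\qquad\Aut(L)^\circ=D\ltimes(\Ad(IB)\times U).
$$
\end{theo}

\begin{proof}
By Lemma~\ref{lem:L}(3), each automorphism of $L$ induces a graded automorphism of the Lie algebra $\bigoplus_kL_{\geq k}/L_{\geq k+1}=L$. This defines a homomorphism $\gr:\Aut(L)\to S$ which is the identity on $S$. Hence $\Aut(L)=S\ltimes K$, where
$$
K=\{\theta\in\Aut(L)\ :\ (\theta-\Id)(L_k)\subset L_{\geq k+1}\text{ for all }k\}.
$$
Proposition~\ref{prop:S} and Lemma~\ref{lem:K} below give
$$
\Aut(L)=\big(\Gamma\ltimes(D\times\Ad(T))\big)\ltimes\big(\Ad(V)\times U\big).
$$
Since $\Ad(T)\Ad(V)=\Ad(IB)$, the product map $\Gamma\times D\times\Ad(IB)\times U\to\Aut(L)$ is bijective. The subgroups $\Ad(IB)$ and $U$ are normal and commute, so the last three factors form the group $D\ltimes(\Ad(IB)\times U)$. This group is connected. Being the kernel of $p\circ\gr$, it is also closed, normal and of finite index. It is therefore the neutral component, and $\Gamma$ is a complement.
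\end{proof}

\begin{lemma}\label{lem:K}
We have $K=\Ad(V)\times U$.
\end{lemma}

\begin{proof}
The groups $\Ad(V)$ and $U$ lie in $K$ and commute. Suppose that $\exp(\ad x)=\Id+u$ with $x\in L_{\geq1}$ and $u\in\fu$. Taking logarithms gives $\ad x=u$. Then $u(\fh)\subset[L,\fh]\cap L_m=L'\cap L_m=0$, so $u=0$. Thus the two groups meet trivially.

Now let $\theta\in K$ and $d=\log\theta$. Then $d$ {\it raises degrees}: $d(L_k)\subset L_{\geq k+1}$ for all $k$. Moreover $d$ is a derivation. Indeed, $\exp(sd)$ is polynomial in $s$ and preserves the bracket for $s\in\ZZ$, hence for all $s\in\CC$, and we may differentiate at $s=0$.

Choose $h\in\fh$ on which the roots take distinct nonzero values. Since $\ad h$ is invertible on $L'$ and $d(h)\in L'\oplus L_m$, there is $x\in L'$ such that the derivation $u=d-\ad x$ sends $h$ into the center $L_m$. Then
$$
[u,\ad h]=\ad(u(h))=0 .
$$
So $u$ stabilizes the eigenspaces of $\ad h$, which are the root lines and $L_0\oplus L_m$. As $u$ raises degrees, it kills the root lines and $L_m$, and it maps $L_0$ into $L_m$. This says that $u\in\fu$. By \eqref{eq:u},
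$$
\theta=\exp(\ad x+u)=\exp(\ad x)\circ(\Id+u),
$$
which belongs to $\Ad(V)\,U$.
\end{proof}

\end{document}
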